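\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}\nc{\R}{\mathbb R}\nc{\KK}{\mathbb K}\nc{\PP}{\mathbb P}
\nc{\sA}{\mathscr A}\nc{\sB}{\mathscr B}\nc{\sD}{\mathscr D}
\nc{\sF}{\mathscr F}\nc{\sK}{\mathscr K}\nc{\sL}{\mathscr L}
\nc{\sM}{\mathscr M}\nc{\sN}{\mathscr N}\nc{\sO}{\mathscr O}
\nc{\sP}{\mathscr P}\nc{\sQ}{\mathscr Q}\nc{\sR}{\mathscr R}
\nc{\RR}{\mathrm R}\nc{\DD}{\mathrm D}\nc{\EE}{\mathsf E}\nc{\dd}{\mathrm d}
\nc{\Derb}{\mathsf D^{\mathrm b}}\nc{\cg}{\mathrm{cg}}\nc{\hol}{\mathrm{hol}}
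\nc{\Ot}{\sO^{\mathrm t}}\nc{\OEn}{\sO^{\EE}}
\nc{\Db}{\mathcal Db}\nc{\Dbt}{\mathcal Db^{\mathrm t}}
\nc{\drE}{\mathcal{DR}^{\EE}}\nc{\drt}{\mathcal{DR}^{\mathrm t}}
\nc{\solE}{\mathcal Sol^{\EE}}
\nc{\dr}{\operatorname{dr}}\nc{\Cone}{\operatorname{Cone}}
\nc{\Hom}{\operatorname{Hom}}\nc{\RHom}{\operatorname{RHom}}
\nc{\rhom}{\RR\mathscr H\!om}\nc{\rihom}{\RR\mathscr I\!hom}
\nc{\ihom}{\mathscr I\!hom}
\nc{\ltens}{\overset{\mathrm L}\otimes}\nc{\Dtens}{\overset{\DD}\otimes}
\nc{\Dconv}{\overset{\DD}\circ}\nc{\htens}{\mathbin{\widehat\otimes}}
\nc{\eps}{\varepsilon}

\begin{document}
\title{Irregular holonomic kernels without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara and Schapira proved that the enhanced De Rham functor commutes with integral transforms with holonomic kernels, under hypotheses of goodness and properness. We show that, for a coherent module and an arbitrary correspondence, their formula holds as soon as the transform has countably generated stalks. For a holonomic module this condition is also necessary: the formula holds if and only if the transform is holonomic. The main tool is Baire's theorem, applied to Dolbeault complexes.
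\end{abstract}

\tableofcontents

\section{Introduction}
An integral transform can be applied to a system of differential equations or to its solutions, and one expects the two operations to agree. In the complex analytic setting, once growth conditions are imposed, this is a statement of the same nature as Grauert's theorem, and it is known under Grauert's hypothesis of properness. The purpose of this paper is to find the hypothesis which is really needed.

We use the notations of \cite{KS16a}. In particular, $d_X$ is the dimension of a complex manifold $X$, $\Ot_X$ is the ind-sheaf of tempered holomorphic functions, $\OEn_X$ is its enhanced version, and $\drt_X$, $\drE_X$, $\solE_X$ are the associated De Rham and solution functors. Let
\[
X\xleftarrow{\ f\ }S\xrightarrow{\ g\ }Y
\]
be morphisms of complex manifolds. For $\sM\in\Derb(\sD_X)$, $\sL\in\Derb_\hol(\sD_S)$ and $L=\solE_S(\sL)$, set
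\[
\sM\Dconv\sL=\DD g_*(\DD f^*\sM\Dtens\sL),\qquad
\Psi^\EE_L(F)=\EE g_*\,\ihom^+(L,\EE f^!F).
\]
Here $\DD g_*=\RR g_*(\sD_{Y\leftarrow S}\ltens_{\sD_S}\,\cdot\,)$. The main theorem of Kashiwara and Schapira \cite[Th.~1.2]{KS16a} is the isomorphism of enhanced ind-sheaves
\begin{equation}\label{eq:main}
\Psi^\EE_L(\drE_X(\sM))\,[d_X-d_S]\simeq\drE_Y(\sM\Dconv\sL),
\end{equation}
for $\sM$ quasi-good, $\sL$ good, and $f^{-1}\mathrm{supp}(\sM)\cap\mathrm{supp}(\sL)$ proper over $Y$.

These hypotheses come from the tempered Grauert theorem of \cite{KS96}, and they are also those of the direct image theorems in \cite{DK16,KS16b}. The variants for bordered spaces \cite[Th.~4.17]{KS16a} and for algebraic varieties (see \cite{It23}) allow some non proper maps. However, they start from a compactification to which the modules extend, and apply the proper case there. To our knowledge, no result was available for a general holomorphic map, although non proper direct images are known to be coherent in many situations \cite{HS84,SS94}.

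Call a $\sD_X$-module \emph{countably generated} if a countable family of local sections generates all its stalks. Denote by $\Derb_\cg(\sD_X)$ the category of complexes with such cohomology. It contains all coherent modules, good or not. We say that $\sK\in\Derb(\sD_Y)$ has \emph{countably generated stalks} if each $H^i(\sK)_y$ is a countably generated $\sD_{Y,y}$-module. No uniformity in $y$ is required.

\begin{theorem}\label{th:A}
Let $f$ and $g$ be arbitrary, $\sM\in\Derb_\cg(\sD_X)$ and $\sL\in\Derb_\hol(\sD_S)$. If $\sM\Dconv\sL$ has countably generated stalks, for instance if it is coherent, then there is a natural isomorphism \eqref{eq:main}.
\end{theorem}

Thus every finiteness theorem for direct images, proper or not, implies the corresponding case of \eqref{eq:main}. The theorem of Kashiwara and Schapira is obtained in this way (Remark~\ref{rem:KS}). By adjunction, we also get an extension of \cite[Cor.~1.3]{KS16a}.

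\begin{corollary}
Under the hypotheses of Theorem~\ref{th:A}, let $G$ be an enhanced ind-sheaf on $Y$ and set $L\overset{\EE}\circ G=\EE f_{!!}(L\overset{+}\otimes\EE g^{-1}G)$. Then
\[
\RHom^\EE(L\overset{\EE}\circ G,\drE_X(\sM))\,[d_X-d_S]\simeq
\RHom^\EE(G,\drE_Y(\sM\Dconv\sL)).
\]
\end{corollary}

For holonomic modules, we determine exactly when \eqref{eq:main} holds.

\begin{theorem}\label{th:B}
Let $f$ and $g$ be arbitrary, $\sM\in\Derb_\hol(\sD_X)$ and $\sL\in\Derb_\hol(\sD_S)$. The following conditions are equivalent:
\begin{enumerate}[{\rm(a)}]
\item the two sides of \eqref{eq:main} are isomorphic,
\item $\sM\Dconv\sL$ has countably generated stalks,
\item $\sM\Dconv\sL$ is holonomic.
\end{enumerate}
\end{theorem}

For a general $\sM\in\Derb_\cg(\sD_X)$, condition (b) is necessary and sufficient for the $\sD$-linear form of \eqref{eq:main} to hold with one holomorphic parameter (Theorem~\ref{th:C}). In this generality the parameter cannot be omitted (Example~\ref{ex:par}). We do not know whether it can be omitted for direct images of coherent modules. On the way, we prove that the direct image of a coherent $\sD$-module by any holomorphic map is coherent as soon as its stalks are countably generated (Proposition~\ref{pro:coh}).

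To prove Theorem~\ref{th:A}, we represent the direct image by a complex of spaces of distributions. The countability hypothesis allows us to compare it with a complex of free modules within a class of spaces where the open mapping theorem holds. The comparison then survives completed tensor products, in particular with spaces of tempered distributions. To prove Theorem~\ref{th:B}, we show that (a) forces certain modules to be torsion over a ring of differential operators, and that this bounds their rank over the ring of functions.

Several ideas are borrowed. The arguments of Section~\ref{sec:FA} follow De Wilde's proof of the open mapping theorem \cite{DW78} and the method of Palamodov and Retakh for projective limits (see \cite{We03}). Related results on splitting and parameter dependence are in \cite{DV00,BD08}. The use of direct sums in Lemma~\ref{le:unif} is that of \cite{Em96}. Proposition~\ref{pro:coh} is a variant of the Cartan--Serre argument, in the spirit of \cite{CS26}, and Lemma~\ref{le:rank} uses the classical construction of cyclic vectors.

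\section{De Rham functors and countably generated modules}

\subsection{Tempered and enhanced functions}\label{ss:review}
Manifolds are countable at infinity and of pure dimension. Subanalytic sheaves are regarded as ind-sheaves. We omit the functor $\beta$ in tensor products, and often omit inverse images by projections. We set $\rhom=\alpha\circ\rihom$. The known results that we need are the following.

\begin{enumerate}[(A)]
\item The functors $\alpha$, $f^{-1}$, $f^!$, $\RR f_{!!}$, and $\rihom(G,\cdot)$ for a complex $G$ of usual sheaves, commute with tensor products by usual $\sO$-modules or $\sD$-modules. The functor $\alpha$ commutes with $\RR f_*$. See \cite[Ch.~5]{KS01}.

\item The object $\Ot_X$ is the Dolbeault complex of the subanalytic sheaf $\Dbt_X$ of tempered distributions. For an $\R$-constructible sheaf $G$, $\RHom(G,\Dbt_X)$ is concentrated in degree $0$. For a closed analytic subset $A$, one has $\Ot_X\ltens_{\sO_X}\RR\Gamma_{[A]}\sO_X\simeq\rihom(\C_A,\Ot_X)$. See \cite[Ch.~7]{KS01}.

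\item If $f\colon X\to Y$ is proper on the support of a coherent $\sO_X$-module $\sF$, then
$\Ot_Y\ltens_{\sO_Y}\RR f_*\sF\simeq\RR f_{!!}(\Ot_X\ltens_{\sO_X}\sF)$. See \cite{KS96} and \cite[Th.~3.1.5]{KS16b}. We use this only when $f$ is finite on the support.

\item One has $\OEn_X=i^!\rhom_{\sD_\PP}(\mathscr E^\tau_{\C|\PP},\Ot_{X\times\PP})[2]$, where $\PP=\PP^1(\C)$ and $i\colon X\times\R_\infty\to X\times\PP$. The functor $\ihom^\EE(\C_{\{t\ge0\}},\cdot)$ sends $\OEn_X$ to $\Ot_X$ \cite[Prop.~3.10]{KS16a}. It commutes with direct images and, by (A), with tensor products by usual modules.

\item For $f\colon S\to X$, arbitrary $\sM\in\Derb(\sD_X)$ and $\sN\in\Derb(\sD_S)$, and $\sL\in\Derb_\hol(\sD_S)$, one has \cite[Th.~3.11, Prop.~4.7]{KS16a}
\begin{align*}
\drE_S(\DD f^*\sM)[d_S]&\simeq\EE f^!\drE_X(\sM)[d_X],\\
\drE_S(\sL\Dtens\sN)&\simeq\ihom^+(\solE_S(\sL),\drE_S(\sN)).
\end{align*}
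If $\sL$ is regular, the last object is $\rihom(\mathcal Sol_S(\sL),\drE_S(\sN))$.

\item If $\sN$ is holonomic and $G$ is $\R$-constructible, then $\rhom(G,\drt(\sN))$ is $\R$-constructible. See \cite{Mo13}, and also \cite{DK16,KS16b}.
\end{enumerate}

Functors of sections have finite cohomological dimension on a manifold and on its subanalytic site \cite{Pr08}. Hence they can be computed with complexes of acyclic objects which are only bounded above.

\begin{lemma}\label{le:graph}
Let $\iota\colon S\to Y\times S$ be the graph of $g$, let $p\colon Y\times S\to Y$ be the projection and set $\sN=\DD\iota_*(\DD f^*\sM\Dtens\sL)$. Then $\sM\Dconv\sL\simeq\DD p_*\sN$, and the left-hand side of \eqref{eq:main} is $\EE p_*\drE_{Y\times S}(\sN)$.
\end{lemma}
\begin{proof}
The first assertion holds since $\iota$ is proper. Set $\sN'=\DD f^*\sM\Dtens\sL$. By (E), the left-hand side of \eqref{eq:main} is $\EE g_*\drE_S(\sN')$. Since $\sN'\simeq\DD\iota^*\sN[-d_Y]$, (E) also gives
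\[
\EE\iota_*\drE(\sN')\simeq\EE\iota_*\EE\iota^!\drE(\sN)
\simeq\drE(\RR\Gamma_{[\iota(S)]}\sN)\simeq\drE(\sN).\qedhere
\]
\end{proof}

\subsection{Countably generated modules}
A $\sD$-module, or one of its stalks, is countably generated over $\sD$ if and only if it is so over $\sO$. For $\sR=\sO_X$ or $\sD_X$, we call \emph{quasi-free} a direct sum of modules $\sR_U$, extensions by zero from relatively compact open subsets $U$.

\begin{lemma}\label{le:cg}
\begin{enumerate}[{\rm(i)}]
\item Countably generated modules are stable by submodules, quotients and extensions.
\item Any bounded above complex of $\sR$-modules receives a quasi-isomorphism from a bounded above quasi-free complex, with the sets $U$ in a prescribed basis of the topology. If its cohomology is countably generated, the sums may be taken countable.
\item The categories $\Derb_\cg$ are stable by $\DD f^*$, by $\Dtens$ and by direct images under closed embeddings.
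\end{enumerate}
\end{lemma}
\begin{proof}
(i) Quotients and extensions are clear. A countably generated module is a subquotient of a countable sum of copies of $\sO_X$. So it is enough to treat a submodule $\mathscr I$ of $\sO_X^m$. For a compact polydisc $Q$, the ring $\Gamma(Q;\sO_X)$ is Noetherian \cite{Fr67}, hence $\Gamma(Q;\mathscr I)$ is finitely generated. Now let $Q$ run through a countable family whose interiors form a basis.

(ii) Construct the complex by descending induction, adding at each step local cocycles which generate the top cohomology of the cone. In the second case, countably many suffice by (i).

(iii) The first two cases follow from (i) and (ii), since $f^*\sO_U=\sO_{f^{-1}U}$ and $\sO_U\otimes_\sO\sO_{U'}=\sO_{U\cap U'}$. The last one is clear.
\end{proof}

\section{Complexes of DFN spaces}\label{sec:FA}

\subsection{Open mapping}
A DFN space is the strong dual of a nuclear Fr\'echet space. We use the following standard facts (see \cite{Gr55}).
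\begin{itemize}
\item DFN spaces are stable by closed subspaces, separated quotients and countable direct sums. Bounded sets lift along continuous surjections.
\item A DFN space contains an increasing sequence of compact metrizable discs (absolutely convex sets) which is cofinal among its bounded sets.
\item For $A,E$ of type DFN, $A\htens E$ is the space of continuous linear maps $E'\to A$. The bifunctor $\htens$ preserves kernels, surjections and countable direct sums.
\item Every element of $A\htens E$ is a sum $\sum\lambda_ja_j\otimes e_j$, with $\lambda\in\ell^1$ and with $(a_j)$, $(e_j)$ bounded.
\end{itemize}
A \emph{PDFN space} is a limit $A=\varprojlim_{n\ge1}A_n$ of DFN spaces. We write $a|_n$ for the image of $a$ in $A_n$. A bounded sequence $(a_j)$ in $A$ defines a continuous map $\ell^1\to A$, $\lambda\mapsto\sum\lambda_ja_j$.

\begin{lemma}\label{le:seq}
Let $v$ be a map from a PDFN space $A$ to a module $H$ over a ring $R$. If $v(A)$ lies in no countably generated submodule, there is a bounded sequence $(a_j)$ with $v(a_j)\notin\sum_{l<j}Rv(a_l)$ for all $j$.
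\end{lemma}
\begin{proof}
Choose compact discs $\Delta_n\subset A_n$ inductively, so that the image of $\{a\,;\,a|_j\in\Delta_j\text{ for }j\le n\}$ lies in no countably generated submodule. Then choose $a_n$ in this set.
\end{proof}

In the next lemma, $G$ is a vector space with discs $G_p$ such that $2G_{p+1}\subset G_p$. We assume that they form a basis of neighborhoods of $0$ for a separated and complete group topology. They need not be absorbing.

\begin{lemma}\label{le:open}
Let $A$ be a PDFN space and $\Gamma\subset G\times A$ a closed linear subspace whose image in $G$ is not meager. There are compact discs $\Delta_n\subset A_n$ and integers $1\le p(1)<p(2)<\cdots$ with the following property: for $z\in G_{p(n)}$, there is $a$ with $(z,a)\in\Gamma$ and $a|_j\in\Delta_j$ for $j\le n$.
\end{lemma}
\begin{proof}
Let $\Sigma_n$ be the set of $z\in G$ for which such an $a$ exists. Choose the $\Delta_n$ inductively so that the disc $\Sigma_n$ is not meager. Multiplication by a non zero scalar is a homeomorphism of $G$. Hence the closure of $2^{-n}\Sigma_n$ contains some $G_{p(n)}$, and we may take $p$ strictly increasing.

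Given $z\in G_{p(n)}$, choose successively $z_l\in2^{-l}\Sigma_l$, for $l\ge n$, such that $z-z_n-\dots-z_l\in G_{p(l+1)}$. Take $(z_l,a_l)\in\Gamma$ with $a_l|_j\in2^{-l}\Delta_j$ for $j\le l$. Then $a=\sum_{l\ge n}a_l$ converges and has the required properties.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $A\xrightarrow{v_l}F^l\xleftarrow{u_l}A^l$, $l\ge1$, be continuous linear maps of PDFN spaces. Assume that each $x\in A$ satisfies $v_l(x)\in u_l(A^l)$ for some $l$. Let $(x_j)$ be bounded in $A$ and let $\eps_j\to0$. Then there are $l$ and a bounded sequence $(a_j)$ in $A^l$ with $u_l(a_j)=v_l(\eps_jx_j)$.
\end{corollary}
\begin{proof}
Take $G=\ell^1$ and $\Gamma_l=\{(\lambda,a)\,;\,v_l(\sum\lambda_jx_j)=u_l(a)\}$. By Baire's theorem, Lemma~\ref{le:open} applies to some $\Gamma_l$, which then maps onto $\ell^1$. Lift $\eps_j$ times the $j$-th basis vector. For large $j$ this vector lies in $G_{p(n_j)}$ with $n_j\to\infty$, so the lifts given by the lemma are bounded.
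\end{proof}

The factors $\eps_j$ will be harmless, since every summable sequence is the product of a summable sequence and a sequence tending to $0$.

\subsection{Exactness with coefficients}

\begin{proposition}\label{pro:FA}
Let $C^k_n$, $k,n\ge1$, be complexes of DFN spaces, with commuting continuous morphisms $C^k_{n+1}\to C^k_n$ and $C^k_n\to C^{k+1}_n$, the former being surjective. For a DFN space $E$, set $C^k(E)=\varprojlim_n(C^k_n\htens E)$, and set $C^k=C^k(\C)$. If $\varinjlim_kC^k$ is exact, then so is $\varinjlim_kC^k(E)$.
\end{proposition}
\begin{proof}
We keep the same letter for an element and its images as $k$ increases.

(i) Fix $k$ and a degree $i$. We first prove:
\begin{quote}
$(*)$ There are $k'\ge k$ and $n_0$, and for each $n$ an integer $m\ge n,n_0$, such that every $i$-cocycle $x$ of $C^k_m$ satisfies $x|_n=z|_n+\dd u$, with $z$ a cocycle of $C^{k'}$ and $u\in C^{k'}_n$. If $x|_{n_0}=0$, one may take $z=0$.
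\end{quote}
Let $G$ be the space of $(i+1)$-cocycles of $C^k$, with $G_p=\{w\,;\,w|_p=0\}$. By Baire's theorem, there is $k_1$ such that the elements of $G$ which are coboundaries in $C^{k_1}$ form a non meager set. Apply Lemma~\ref{le:open} to the relation $w=\dd a$. Since the $G_p$ are linear subspaces, we get $\Delta_n$ and $p(n)$ such that, for all $\eps>0$,
\begin{equation}\label{eq:FA1}
w\in G_{p(n)}\ \Longrightarrow\ w=\dd a,\quad a\in C^{k_1},\quad a|_j\in\eps\Delta_j\ \text{ for }j\le n.
\end{equation}
Next let $G'$ be the space of $i$-cocycles of $C^{k_1}$, with $G'_q=\{z\,;\,z|_j\in2^{-q}\Delta_j\text{ for }j\le q\}$. It is separated and complete, since the $\Delta_j$ are compact. The same argument gives $k'\ge k_1$, compact discs $\Delta'_n$ and integers $q(n)$ such that
\begin{equation}\label{eq:FA2}
z\in G'_{q(n)}\ \Longrightarrow\ z=\dd u,\quad u\in C^{k'},\quad u|_n\in\Delta'_n.
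\end{equation}
Set $n_0=q(1)$, $q=q(n)$ and $m=p(q)$. Lift $x$ to $\tilde x\in C^k$, so that $\dd\tilde x\in G_m$. For $l\ge0$, let $a_l$ be given by \eqref{eq:FA1} for $w=\dd\tilde x$, with $q$ in place of $n$ and $\eps=2^{-q-l-1}$. The cocycles $z_l=\tilde x-a_l$ satisfy $z_l|_n\to x|_n$ and $z_{l+1}-z_l\in2^{-l}G'_q$. By \eqref{eq:FA2}, $z_{l+1}-z_l=\dd u_l$ with $u_l|_n\in2^{-l}\Delta'_n$. Hence
\[
x|_n=z_0|_n+\dd\sum_lu_l|_n.
\]
If $x|_{n_0}=0$, then $z_0\in G'_{q(1)}$ is a coboundary in $C^{k'}$. This proves $(*)$.

(ii) Call a cocycle of $C^k(E)$ \emph{nuclear} if it is a sum $\sum\lambda_jz_j\otimes e_j$, with $\lambda\in\ell^1$, $(e_j)$ bounded and $(z_j)$ a bounded sequence of cocycles of $C^k$. By Corollary~\ref{cor:lift}, a nuclear cocycle is a coboundary in some $C^l(E)$.

Let $A$ be the space of $i$-cocycles of $C^k_m$, or its subspace defined by $x|_{n_0}=0$. The corresponding space with coefficients in $E$ is $A\htens E$. Expand its elements in series and apply Corollary~\ref{cor:lift} to the map $(z,u)\mapsto z|_n+\dd u$, or to $u\mapsto\dd u$. We find that $(*)$ holds with coefficients in $E$, with $z$ nuclear.

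(iii) Let $x$ be an $i$-cocycle of $C^k(E)$. Let $k'$ be associated with $k$ by $(*)$, and let $(k'',n'_0)$ be associated with $k'$. By (ii) we have $x|_{n'_0}=z|_{n'_0}+\dd u$ with $z$ nuclear. Lift $u$ to $C^{k'}(E)$ and subtract $z+\dd u$ from $x$. We may thus assume $x|_{n'_0}=0$. By (ii) again, $x|_n=\dd u_n$ in $C^{k''}_n\htens E$ for every $n$.

Finally apply (ii) to $k''$ in degree $i-1$. We get $k'''$ and integers $m(n)$, which we take increasing. The difference $u_{m(n+1)}|_{m(n)}-u_{m(n)}$ is a cocycle. Its image at level $n$ is therefore $c_n|_n$, for some cocycle $c_n$ of $C^{k'''}(E)$. The elements $u_{m(n)}|_n-(c_1+\dots+c_{n-1})|_n$ are compatible, and define a primitive of $x$ in $C^{k'''}(E)$.
\end{proof}

\section{Non proper direct images}

\subsection{The comparison morphism}
By Lemmas~\ref{le:graph} and~\ref{le:cg}, it is enough to study direct images by projections. From now on, $S=Y\times Z$, $g$ is the projection, $\sN\in\Derb_\cg(\sD_S)$ and
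\[
\sK=\DD g_*\sN=\RR g_*\dr(\sN).
\]
Here $\dr$ is the relative De Rham complex, placed in degrees $[-d_Z,0]$. For a complex manifold $T$, we still write $g$ for $g\times\mathrm{id}_T$, and set
\[
\sP_T=\Ot_{Y\times T}\ltens_{\sO_Y}\sK,\qquad
\sQ_T=\dr(\Ot_{S\times T}\ltens_{\sO_S}\sN).
\]
The morphism $g^{-1}\sK\to\dr(\sN)$ and the pull-back of tempered Dolbeault forms define $g^{-1}\sP_T\to\sQ_T$. By adjunction we get a $\sD_{Y\times T}$-linear morphism
\[
\theta_T\colon\sP_T\to\RR g_*\sQ_T.
\]
Apply the functor $i^!\rhom_{\sD_\PP}(\mathscr E^\tau_{\C|\PP},\cdot)[2]$ to $\theta_{T\times\PP}$. It commutes with $\RR g_*$. It commutes with the tensor products by (A) and the coherence of $\mathscr E^\tau_{\C|\PP}$. We obtain
\[
\theta^\EE_T\colon\OEn_{Y\times T}\ltens_{\sO_Y}\sK\to
\EE g_*\dr(\OEn_{S\times T}\ltens_{\sO_S}\sN).
\]
Taking for $T$ a point and applying $\Omega_Y\ltens_{\sD_Y}\,\cdot\,$, we get
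\begin{equation}\label{eq:comp}
\drE_Y(\DD g_*\sN)\to\EE g_*\drE_S(\sN).
\end{equation}
Theorem~\ref{th:A} therefore follows from the next statement.

\begin{theorem}\label{th:C}
For $\sN\in\Derb_\cg(\sD_S)$, the following conditions are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\DD g_*\sN$ has countably generated stalks,
\item $\theta_T$ is an isomorphism for every $T$,
\item $\theta^\EE_T$ is an isomorphism for every $T$,
\item $\theta^\EE_\C$ is an isomorphism.
\end{enumerate}
\end{theorem}

Fix an exhaustion of $Z$ by subanalytic open sets $Z_n\Subset Z_{n+1}$. For a complex of sheaves $G$ on $Y\times T$ and a complex of ind-sheaves $F$ on $S\times T$, one has
\begin{equation}\label{eq:ML}
H^i\RHom(G,\RR g_*F)\simeq\varprojlim_nH^i\RHom(G\boxtimes\C_{Z_n},F),
\end{equation}
provided that these systems satisfy the Mittag-Leffler condition for all $i$. Indeed, they are interlaced with the systems $H^i(Y\times Z_n\times T;\rhom(g^{-1}G,F))$, to which \cite[Prop.~2.7.1]{KS90} applies.

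\subsection{Dolbeault complexes}\label{ss:Dol}
Our statements are local on $Y$, so we assume that $Y$ is an open ball in $\C^r$. Represent $\sN$ by a bounded above complex of countable sums of modules $(\sD_S)_U$, each $U$ being relatively compact in a product chart. Set
\[
\sA=\dr(\Db_S^{(0,\bullet)}\otimes_{\sO_S}\sN),
\]
and let $\sA^\infty$ be the similar complex with $\mathrm C^\infty$ coefficients. Both are soft resolutions of $\dr(\sN)$, so $\sK\simeq g_*\sA^\infty\simeq g_*\sA$. Choose a quasi-isomorphism $\varphi\colon\sF\to g_*\sA^\infty$, where $\sF$ is a bounded above quasi-free complex of $\sO_Y$-modules. The sums in $\sF$ may be uncountable. Set $\sB=\Db_Y^{(0,\bullet)}\otimes_{\sO_Y}\sF$.

For a DFN space $E$, define $\sA(E)$ and $\sB(E)$ by using $E$-valued distributions. Since $\varphi$ has smooth coefficients, there is a morphism of complexes
\begin{equation}\label{eq:phi}
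\varphi_E\colon\sB(E)\to g_*\sA(E),\qquad
\omega\otimes\sigma\mapsto g^*\omega\wedge\varphi(\sigma).
\end{equation}
The same formula, with $\omega$ a tempered Dolbeault form on $Y\times T$, represents the morphism $g^{-1}\sP_T\to\sQ_T$.

For a relatively compact open set $W$, let $\sA[W]$ be the image of $\Gamma_c(S;\sA)$ in $\Gamma(W;\sA)$. We use the same notation for the other complexes. The terms of $\Gamma_c(S;\sA)$ are countable sums of spaces $\mathcal E'(U)$ of compactly supported distributions. The sections which vanish on $W$ form a closed subspace. Hence $\sA[W]$ is a complex of DFN spaces. An $E$-valued distribution vanishes on $W$ if and only if all its scalar components do, so
\[
\sA(E)[W]=\sA[W]\htens E.
\]
The same applies to $\sB$ when the sums in $\sF$ are countable, and \eqref{eq:phi} then induces continuous maps $\sB[V]\to\sA[V\times Z_n]$.

For $y\in Y$ and $k$ large, let $V^k$ be the open polydisc with center $y$ and radius $1/k$. Using cut-off functions, one gets
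\begin{equation}\label{eq:stalk}
(g_*\sA(E))_y=\varinjlim_k\varprojlim_n\ \sA[V^k\times Z_n]\htens E.
\end{equation}

\begin{lemma}\label{le:coef}
If $\sK$ has countably generated stalks, then $\varphi_E$ is a quasi-isomorphism for every DFN space $E$.
\end{lemma}
\begin{proof}
Fix $y$. The differential of a summand of $\sF$ involves only countably many summands. So there is a subcomplex, made of countably many summands, whose cohomology at $y$ maps onto that of $\sF$. The kernel is countably generated, since $\sO_{Y,y}$ is Noetherian. It is therefore killed in a larger subcomplex of the same kind. Iterating and taking the union, we get such a subcomplex $\sF'$ for which $\sF'_y\to\sF_y$ is a quasi-isomorphism.

Define $\sB'$ from $\sF'$. The complex $\sF_y/\sF'_y$ is free, exact and bounded above, so $\sB'(E)_y\to\sB(E)_y$ is a quasi-isomorphism. Now apply Proposition~\ref{pro:FA} to
\[
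C^k_n=\Cone(\sB'[V^k]\to\sA[V^k\times Z_n]).
\]
By \eqref{eq:stalk}, $\varinjlim C^k(E)$ is the cone of $\sB'(E)_y\to(g_*\sA(E))_y$. It is exact for $E=\C$, hence for all $E$.
\end{proof}

Exhaust $Y$ by balls $V_n\Subset V_{n+1}$, where $V_1$ can be taken arbitrarily large. Set
\[
C_n(E)=\Cone\bigl(\sB(E)[V_n]\to\sA(E)[V_n\times Z_n]\bigr).
\]

\begin{lemma}\label{le:unif}
Assume that $\sK$ has countably generated stalks. For all $i$ and $n$, there is $m\ge n$ such that $H^iC_m(E)\to H^iC_n(E)$ vanishes for every DFN space $E$.
\end{lemma}
\begin{proof}
The complex $C(E)=\varprojlim C_n(E)$ is the complex of global sections of the cone of $\varphi_E$. It is exact by Lemma~\ref{le:coef} and softness, and it maps onto each $C_n(E)$.

Suppose that for each $m\ge n$ there are a space $E_m$ and an $i$-cocycle of $C_m(E_m)$ with non zero class at level $n$. Lift it to $x_m\in C(E_m)$, and set $E=\bigoplus E_m$. Since $\dd x_m|_m=0$, the sum $\sum\dd x_m$ is a well defined cocycle of $C(E)$. Write it as $\dd v$. As $C_n(E)=\bigoplus_mC_n(E_m)$, the component $v_m$ of $v$ vanishes at level $n$ for large $m$. But $x_m-v_m$ is a cocycle of $C(E_m)$, hence a coboundary. Thus $x_m|_n$ is a coboundary, a contradiction.
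\end{proof}

\subsection{Proof of the comparison theorem}
Set $\sQ_{T,n}=\RR g_*\rihom(\C_{Y\times Z_n\times T},\sQ_T)$. Here $g$ is proper on the support, so these objects are complexes of subanalytic sheaves. We represent the morphisms $\sP_T\to\sQ_{T,n}$ by a projective system of morphisms of complexes. Their cones then form a projective system.

\begin{proposition}\label{pro:pro}
Assume that $\sK$ has countably generated stalks. For every $T$, the morphism $\sP_T\to(\sQ_{T,n})_n$ is an isomorphism of pro-objects of the bounded derived category of ind-sheaves of $\sD$-modules on $V_1\times T$.
\end{proposition}
\begin{proof}
(i) Let $Y'$ be a copy of $Y$ and set $T'=Y'\times T$. Let $W\Subset T'$ be open and subanalytic, and let $E^\bullet$ be the complex of tempered Dolbeault forms on $W$. It is a bounded complex of DFN spaces.

For $U\Subset Y$ open, one has
\[
\Dbt_{Y\times T'}\otimes_{\sO_Y}(\sO_Y)_U\simeq\varinjlim_A\Gamma_{A\times T'}\Dbt_{Y\times T'},
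\]
where $A$ ranges over the compact subanalytic subsets of $U$. By (B), this sheaf is acyclic on $V_n\times W$. Its sections there are the restrictions of the elements of $\mathcal E'(U\times T')$, and $\mathcal E'(U\times T')=\mathcal E'(U)\htens\mathcal E'(T')$ by the kernel theorem. The same holds on $S\times T'$. Hence the total complex $C_n(E^\bullet)$ represents the cone of
\[
\RR\Gamma(V_n\times W;\sP_{T'})\to\RR\Gamma(V_n\times Z_n\times W;\sQ_{T'}).
\]

(ii) Let $\mathrm{Kos}$ denote the Koszul complex of the functions $y_a-y'_a$, $1\le a\le r$. By (C), applied to the embedding of $\{y=y'\}$, the complexes $\mathrm{Kos}(\sP_{T'})$ and $\mathrm{Kos}(\sQ_{T'})$ are the direct images of $\sP_T$ and $\sQ_T$ by this embedding. These identifications are induced by the pull-back of forms under $T'\to T$, so they are compatible with \eqref{eq:phi}. Therefore, if $W\subset V_1\times T$, the complex $\mathrm{Kos}(C_n(E^\bullet))$ represents
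\[
\RR\Gamma\bigl(W;\Cone(\sP_T\to\sQ_{T,n})\bigr).
\]

(iii) The complex $\mathrm{Kos}(C_n(E^\bullet))$ has a finite filtration whose graded pieces are shifts of complexes $C_n(E)$. The length and the shifts depend only on $r$ and $d_T$. By Lemma~\ref{le:unif}, for all $i$ and $n$ there is $m$, \emph{independent of $W$}, such that the transition map from $m$ to $n$ vanishes on $H^i$. It then vanishes on the $i$-th cohomology sheaves of the cones over $V_1\times T$.

The cones have their cohomology in a fixed interval $[a,b]$. Between such objects, a composition of $b-a+1$ morphisms which vanish in cohomology is zero. So the cones form a zero pro-object, which proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
(a)$\Rightarrow$(b). By Proposition~\ref{pro:pro} and \eqref{eq:ML}, $\RHom(G,\theta_T)$ is an isomorphism for every sheaf $G$ with compact support in $V_1\times T$. These sheaves generate the category of ind-sheaves on $V_1\times T$. Hence $\theta_T$ is an isomorphism there, and $V_1$ is arbitrary.

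(b)$\Rightarrow$(c)$\Rightarrow$(d) follows from the construction of $\theta^\EE_T$.

(d)$\Rightarrow$(a). By (D) and (A), the natural morphism
\[
\sO_{Y\times\C}\otimes_{\sO_Y}\sK\to\RR g_*\dr(\sO_{S\times\C}\otimes_{\sO_S}\sN)
\]
is an isomorphism. Suppose that $H=H^i(\sK)_y$ is not countably generated. By \eqref{eq:stalk} and Lemma~\ref{le:seq}, for some $k$ there is a bounded sequence of cocycles $z_j$ of $\varprojlim_n\sA[V^k\times Z_n]$ whose classes $[z_j]$ lie in no finitely generated $\sO_{Y,y}$-submodule of $H$.

The series $\sum s^jz_j$ is a cocycle depending holomorphically on $s$ for $|s|<1$. By the isomorphism above, its class at $(y,0)$ is a finite sum $\sum b_l(\cdot,s)\otimes u_l$ with $u_l\in H$. Differentiating $j$ times and setting $s=0$ gives $[z_j]\in\sum_l\sO_{Y,y}u_l$ for all $j$, a contradiction.
\end{proof}

\begin{remark}\label{rem:KS}
If $\sN$ is good and its support is proper over $Y$, then $\sK$ is coherent \cite{Ka03}, so \eqref{eq:comp} is an isomorphism. A quasi-good module with proper support is, locally over $Y$, a filtrant union of such modules, and the cohomology of both sides of \eqref{eq:comp} commutes with these unions. This gives back \cite[Th.~1.2]{KS16a}.
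\end{remark}

\subsection{Coherence}

\begin{proposition}\label{pro:coh}
Assume that $\sK=\DD g_*\sN$ has countably generated stalks. If $\sN$ is coherent, then so is $\sK$. If $\sN$ is holonomic, then so is $\sK$.
\end{proposition}
\begin{proof}
We work over $V_1$ and write $d=d_Z$. Let $p_1,p_2\colon Y\times Z\times Z\to S$ be the projections and let $\delta$ be the diagonal embedding. Set
\[
\sN_n=\sN_{Y\times\overline{Z_n}},\qquad
\sK_n=\DD g_*\sN_n,\qquad
\widehat\sK_n=\DD p_{1*}\DD p_2^*\sN_n.
\]
Apply $\alpha$ to Proposition~\ref{pro:pro}, for $T$ a point and for $T=Z$. The resulting systems are interlaced with $(\sK_n)$ and $(\widehat\sK_n)$. We get isomorphisms of pro-objects
\begin{equation}\label{eq:proiso}
\sK\to(\sK_n)_n,\qquad\DD g^*\sK\to(\widehat\sK_n)_n.
\end{equation}
In particular, $\rho_n\colon\sK\to\sK_n$ has a left inverse for large $n$.

(i) We write $\DD g_!$ for the direct image with proper supports. For $\sP\in\Derb(\sD_Y)$, the Poincar\'e lemma gives $\dr(\DD g^*\sP)\simeq g^{-1}\sP[d]$. Integration over $Z$ thus defines $\mathrm{tr}\colon\DD g_!\DD g^*\sP[d]\to\sP$. Likewise $\dr(\widehat\sK_n)\simeq g^{-1}\sK_n[d]$, which defines $\mathrm{tr}_n\colon\DD g_!\widehat\sK_n[d]\to\sK_n$. These traces are compatible with \eqref{eq:proiso}.

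The fundamental class of the diagonal defines $\DD\delta_*\sN_n\to\DD p_2^*\sN_n[d]$. Applying $\DD p_{1*}$, we get morphisms $\gamma_n\colon\sN_n\to\widehat\sK_n[d]$, compatible as $n$ varies. Since $gp_1=gp_2$, and since the fundamental class has integral $1$ on the fibers of $p_2$,
\begin{equation}\label{eq:tr}
\mathrm{tr}_n\circ\DD g_!(\gamma_n)=\mathrm{id}_{\sK_n}.
\end{equation}

(ii) Fix $y$. For $\sR\in\Derb(\sD_S)$, set
\[
h(\sR)=\varinjlim_{V\ni y,\ m}\Hom(\sN_m|_{V\times Z},\sR|_{V\times Z})
\simeq H^0_c(\{y\}\times Z;\rhom_{\sD_S}(\sN,\sR)).
\]
An element $\xi\in h(\sR)$ induces a germ of morphism $\xi_*=\DD g_!(\xi)\circ\rho_m\colon\sK\to\DD g_!\sR$. By \eqref{eq:proiso}, there is $\eta\in h(\DD g^*\sK[d])$ whose image in $h(\widehat\sK_n[d])$ is $\gamma_n$ for all $n$. By \eqref{eq:tr}, $\rho_n\circ\mathrm{tr}\circ\eta_*=\rho_n$. Hence $\mathrm{tr}\circ\eta_*=\mathrm{id}_\sK$ near $y$.

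(iii) Since $\sN$ is coherent, the projection formula gives, functorially in $\sP$,
\[
h(\DD g^*\sP[d])\simeq H^0(J\ltens_{\sD_{Y,y}}\sP_y),\quad
J=\RR\Gamma_c(\{y\}\times Z;\rhom_{\sD_S}(\sN,\sD_{S\to Y}))[d].
\]
Represent $\sK_y$ by a bounded above free complex. Then $\eta$ comes from a subcomplex spanned by finitely many basis elements. Near $y$, this subcomplex extends to a bounded complex $\sK'$ of free $\sD_Y$-modules of finite rank, with a morphism $\sK'\to\sK$. So $\eta$ comes from $h(\DD g^*\sK'[d])$. By (ii), $\mathrm{id}_\sK$ factors through $\sK'$ near $y$. Therefore $\sK$ is coherent.

(iv) If $\sN$ is holonomic, the usual De Rham complex $\mathcal{DR}(\sK)$ is a direct summand of $\RR g_*(\mathcal{DR}(\sN)_{Y\times\overline{Z_n}})$, which is $\R$-constructible. The characteristic variety of $\sK$ is thus isotropic, by \cite[Th.~8.4.2, Th.~11.3.3]{KS90}.
\end{proof}

\section{The converse for holonomic modules}

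\subsection{Souslin complexes}
Set $O_e=\C\{x_1,\dots,x_e\}$, let $\KK$ be its field of fractions, and let $D_e$ be the ring of germs of differential operators. We give $O_e$ and $D_e$ their DFN topologies. Let $O_e^k$ be the ring of functions holomorphic near the closed polydisc of radius $1/k$.

\begin{definition}
A \emph{Souslin complex over $O_e$} is a complex of $O_e$-modules whose terms are given as limits $\varinjlim_{k\gg0}A^k$, with the following properties.
\begin{enumerate}[(i)]
\item Each $A^k$ is a PDFN space with a continuous $O^k_e$-module structure, and the transition maps are continuous and $O_e^k$-linear.
\item On each $A^k$, the differential is induced by a continuous $O_e^k$-linear map to one of the spaces defining the next term.
\end{enumerate}
It is a \emph{Souslin complex over $D_e$} if moreover it is a complex of $D_e$-modules and each $\partial_a$ is induced on each $A^k$ by a continuous linear map to some $A^l$.
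\end{definition}

By \eqref{eq:stalk}, $\sK_y$ is represented by a Souslin complex over $D_r$.

Let $C$ be a Souslin complex over $R=O_e$ or $D_e$. Its $i$-cocycles are covered by countably many PDFN spaces, namely the kernels of the maps in (ii) followed by transition maps. A \emph{bounded sequence of cocycles} will mean a bounded sequence in one of these spaces.

\begin{lemma}\label{le:pettis}
Let $H$ be the quotient of $H^i(C)$ by a countably generated $R$-submodule. Let $v\colon\ell^1\to H$ be defined by a bounded sequence of cocycles.
\begin{enumerate}[{\rm(i)}]
\item If $v(\ell^1)$ lies in a countably generated submodule, then it lies in a finitely generated one.
\item If $H$ is a torsion $R$-module, there is a compact set $\Xi\subset R\setminus\{0\}$ such that every element of $v(\ell^1)$ is a difference of two elements, each killed by some member of $\Xi$.
\end{enumerate}
\end{lemma}
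\begin{proof}
In case (i), write the submodule as an increasing union of finitely generated modules $H_m$ and set $\Sigma_m=v^{-1}(H_m)$. In case (ii), write $R\setminus\{0\}$ as a union of compact sets $\Xi_m$ and set $\Sigma_m=\{\lambda\,;\,Pv(\lambda)=0\text{ for some }P\in\Xi_m\}$.

In both cases, membership in $\Sigma_m$ is expressed by the solvability of one of countably many equations
\[
P\sum_j\lambda_jz_j=P_1c_1+\dots+P_lc_l+\dd u.
\]
Here $(z_j)$ is the given sequence, the $c_j$ are fixed cocycles, and $P=1$ in case (i). Once we fix the orders of the operators and the indices $k$ of the spaces involved, such an equation is a closed condition in a product of $\ell^1$ with PDFN spaces. These are Souslin spaces, so $\Sigma_m$ is analytic and has the Baire property.

The $\Sigma_m$ cover $\ell^1$, so one of them is not meager. By Pettis' theorem \cite[9.9, 21.6]{Ke95}, $\Sigma_m-\Sigma_m$ is a neighborhood of $0$. Being stable by scalars, it equals $\ell^1$.
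\end{proof}

Let $\mathsf{Db}$ be the space of germs at $0$ of distributions on $\R^e$. We regard it as a right $D_e$-module by transposition.

\begin{lemma}\label{le:rank}
Let $e\ge1$ and let $C$ be a Souslin complex over $D_e$ with bounded cohomology. Assume that the cohomology of $\mathsf{Db}\ltens_{D_e}C$ has countable dimension over $\C$. Then $\KK\otimes_{O_e}H^i(C)$ has countable dimension over $\KK$ for all $i$.
\end{lemma}
\begin{proof}
(i) We show that $H=H^i(C)$ is a torsion $D_e$-module. Let $w=\sum2^{-j}\delta_{p_j}$, where the $p_j$ are distinct and dense in $\R^e$. Suppose that an operator of order $m$ kills $w$ near $0$. Test against $\eps^m\chi((x-p_j)/\eps)$, with $\chi$ a test function, and let $\eps\to0$. We find that the principal symbol vanishes at all $p_j$ near $0$, which is absurd. So $w$ is not a torsion element of $\mathsf{Db}$.

Suppose that $u\in H$ is not a torsion element. The skew field of fractions $\mathbb F$ of $D_e$ is flat on both sides, so there are maps
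\[
D_e\xrightarrow{P\mapsto wP\otimes u}H^i(\mathsf{Db}\ltens_{D_e}C)\to
(\mathsf{Db}\otimes_{D_e}\mathbb F)\otimes_{\mathbb F}(\mathbb F\otimes_{D_e}H).
\]
Their composition is injective. This is impossible, since $D_e$ has uncountable dimension.

(ii) Suppose that $\KK\otimes H$ has uncountable dimension. By Lemma~\ref{le:seq}, there is a bounded sequence of cocycles $z_j$ whose classes $u_j$ are independent over $\KK$. The countable family $(x^\beta z_j)_{\beta,j}$ is still bounded. Apply Lemma~\ref{le:pettis}(ii) to it, and let $\mu$ bound the orders of the elements of $\Xi$.

Set $b(m)=\binom{m+e}{e}$. If an element is killed by a non zero operator of order $\le\mu$, its derivatives of order $\le m$ span a $\KK$-space of dimension at most $b(m)-b(m-\mu)$. Fix $m$ with $2(b(m)-b(m-\mu))<b(m)$. Then, for every finite combination $u$ of the $u_j$ with polynomial coefficients, the elements $\partial^\alpha u$, $|\alpha|\le m$, are dependent over $\KK$.

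(iii) Take $b(m)$ of the $u_j$ and rename them $u_\beta$, $|\beta|\le m$. Choose $\KK$-linear forms $\ell_\gamma$ on $\KK\otimes H$ with $\ell_\gamma(u_\beta)=\delta_{\beta\gamma}$. For $u=\sum a_\beta u_\beta$,
\[
\ell_\gamma(\partial^\alpha u)=\partial^\alpha a_\gamma+
\sum_{\beta,\ |\alpha'|<|\alpha|}c_{\alpha\gamma\alpha'\beta}\,\partial^{\alpha'}a_\beta,
\]
where the coefficients $c$ lie in $\KK$ and do not depend on the $a_\beta$. Choose a point near $0$ at which they are all holomorphic. By induction on $|\alpha|$, prescribe the jets of polynomials $a_\gamma$ at this point so that the matrix $(\ell_\gamma(\partial^\alpha u))$ takes the value $\mathrm{id}$ there. Its determinant is then non zero in $\KK$, which contradicts (ii).
\end{proof}

\begin{lemma}\label{le:tors}
Let $C$ be a Souslin complex over $O_e$ and set $H=H^i(C)$. Assume that $\KK\otimes H$ has countable dimension, and that $H[a]=\ker(a\colon H\to H)$ is countably generated for every non zero $a\in O_e$. Then $H$ is countably generated.
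\end{lemma}
\begin{proof}
Choose a countably generated submodule $H'$ such that $\overline H=H/H'$ is a torsion module. The exact sequence $H[a]\to\overline H[a]\to H'/aH'$ shows that $\overline H[a]$ is countably generated for $a\neq0$. Let $v\colon\ell^1\to\overline H$ be defined by a bounded sequence of cocycles. By Lemma~\ref{le:seq}, it is enough to show that $v(\ell^1)$ lies in a finitely generated submodule.

By Lemma~\ref{le:pettis}(ii), each $v(\lambda)$ is killed by an element of the compact set $\Xi'=\Xi\cdot\Xi$, which does not contain $0$. For a finite-dimensional subspace $\Lambda\subset\ell^1$, let $I_\Lambda$ be the radical of the annihilator of $v(\Lambda)$. For each minimal prime $\mathfrak q$ of $I_\Lambda$, the $\lambda\in\Lambda$ with $v(\lambda)=0$ in $\overline H_{\mathfrak q}$ form a proper subspace. If $\lambda$ avoids these finitely many subspaces, the annihilator of $v(\lambda)$ is contained in $I_\Lambda$. Hence $I_\Lambda$ meets $\Xi'$.

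Ideals of $O_e$ are closed. By compactness, some $a\in\Xi'$ belongs to all the $I_\Lambda$. Then $v(\ell^1)\subset\bigcup_n\overline H[a^n]$, and Lemma~\ref{le:pettis}(i) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:B}}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) follow from Theorem~\ref{th:A}, and (b)$\Rightarrow$(c) follows from Proposition~\ref{pro:coh}. The module $\sN$ of Lemma~\ref{le:graph} is holonomic, so the next two results prove (a)$\Rightarrow$(b).

\begin{lemma}\label{le:small}
Assume that $\sN$ is holonomic and that $\drE_Y(\sK)$ is isomorphic to $\EE g_*\drE_S(\sN)$. Then, for all $y\in Y$ and all $\R$-constructible $G$, the complex
\begin{equation}\label{eq:small}
\rhom(G,\Omega^{\mathrm t}_Y)_y\ltens_{\sD_{Y,y}}\sK_y
\end{equation}
has cohomology of countable dimension over $\C$.
\end{lemma}
\begin{proof}
By (D), $\drt(\sK)\simeq\RR g_*\drt(\sN)$. By (A), the $i$-th cohomology of \eqref{eq:small} is $H=H^i\rhom(G,\drt(\sK))_y$.

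Let $W$ be any vector space and $W^*$ its algebraic dual. For a complex $F$ of subanalytic sheaves, the natural morphism
\begin{equation}\label{eq:W}
W^*\otimes\rhom(G,F)\to\rhom(W\otimes G,F)
\end{equation}
is an isomorphism. Indeed, this is clear when $F$ is $\R$-constructible, and the cohomology of both sides commutes with filtrant inductive limits of ind-sheaves.

For a ball $V$ centered at $y$, the spaces $A_n(V)=H^i\RHom(G_V\boxtimes\C_{Z_n},\drt(\sN))$ are finite-dimensional by (F). Set $A(V)=\varprojlim A_n(V)$. By \eqref{eq:W} on $S$, replacing $G$ with $W\otimes G$ replaces $A_n(V)$ with $\Hom(W,A_n(V))$. These systems satisfy the Mittag-Leffler condition. So \eqref{eq:ML} and \eqref{eq:W} on $Y$ give $H=\varinjlim_VA(V)$ and show that
\[
W^*\otimes H\to\varinjlim_V\Hom(W,A(V))
\]
is bijective. Take $W=A(V)$ and consider the identity of $A(V)$. We see that $A(V)\to H$ has finite rank. Hence $H$ has countable dimension.
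\end{proof}

\begin{proposition}
Let $\sN\in\Derb_\cg(\sD_S)$ and $y\in Y$. If all the complexes \eqref{eq:small} have cohomology of countable dimension, then the modules $H^i(\sK)_y$ are countably generated.
\end{proposition}
\begin{proof}
Identify $\sO_{Y,y}$ with $O_r$. We prove by induction on $e$ that $Q\ltens_{O_r}\sK_y$ has countably generated cohomology for every finitely generated $O_r$-module $Q$ of dimension $\le e$. The case $Q=O_r$ is the statement. By d\'evissage we may assume $Q=O_r/\mathfrak p$, with $\mathfrak p$ prime and $\dim Q=e$.

If $e=0$, take $G=\C_{\{y\}}$. By (B), the complex \eqref{eq:small} is then a shift of $\C\ltens_{O_r}\sK_y$.

Let $e\ge1$ and $c=r-e$. Choose coordinates such that $Q$ is finite over $O_e$, and let $\pi\colon\C^r\to\C^e$ be the projection. For $1\le j\le c$, the minimal polynomial $h_j\in O_e[x_{e+j}]$ of $x_{e+j}\in Q$ is a Weierstrass polynomial. Set $Q'=O_r/(h_1,\dots,h_c)$ and $A=\{h_1=\dots=h_c=0\}$. Then $\KK\otimes_{O_e}Q'$ is a product of fields, one of which is $\KK\otimes_{O_e}Q$, and the $\partial_{e+j}h_j$ are invertible in it.

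The complex $\bigotimes_j(O_r\to O_r[1/h_j])$, placed in degrees $[-c,0]$, is a flat resolution of $B=H^c_{[A]}(\sO_Y)_y$. The module $B$ is filtered by the order of the poles, with graded module $\bigoplus_{\nu\in\mathbb N^c}Q'\cdot h_1^{-\nu_1-1}\cdots h_c^{-\nu_c-1}$. Let
\[
C=\dr_\pi(B\ltens_{O_r}\sK_y)
\]
be the De Rham complex relative to $\pi$. It is a Souslin complex over $D_e$. Indeed, the localization by $h$ of a term $\varinjlim A^k$ of \eqref{eq:stalk} is $\varinjlim h^{-k}A^k$, and derivations map $h^{-k}A^k$ continuously to $h^{-k-1}A^{k+1}$.

(i) We check the hypothesis of Lemma~\ref{le:rank} for $C$. Consider the $D_r$-linear morphism
\[
O_r\otimes_{O_e}\mathsf{Db}\to\rhom(\C_{\pi^{-1}\R^e},\Ot_Y)_y[e].
\]
By (C), applied to $\pi$ and $Q'$, it becomes an isomorphism after applying $Q'\ltens_{O_r}\,\cdot\,$. By the filtration of $B$, the same is true with $B$ in place of $Q'$. By (B), we get
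\[
B\ltens_{O_e}\mathsf{Db}\simeq\rhom(G,\Ot_Y)_y[r],\qquad
G=\C_{A\cap\pi^{-1}\R^e}\ \text{ near }y.
\]
Tensor with $\sK_y$ over $O_r$ and take the De Rham complex, first along the fibers of $\pi$ and then on $\C^e$. This identifies $\mathsf{Db}\ltens_{D_e}C$ with a shift of \eqref{eq:small}. So $\KK\otimes H^i(C)$ has countable dimension for all $i$.

(ii) Set $D'=O_r\langle\partial_{e+1},\dots,\partial_r\rangle$. The class of $1/(h_1\cdots h_c)$ defines a morphism $D'\otimes_{O_r}Q'\to B$. On the graded piece of index $\nu$, it is multiplication by $\pm\nu!\prod_j(\partial_{e+j}h_j)^{\nu_j}$. Hence it becomes an isomorphism after tensoring with $\KK$. It follows that
\[
\KK\otimes_{O_e}C\simeq\KK\otimes_{O_e}(Q'\ltens_{O_r}\sK_y).
\]
Set $H=H^i(Q\ltens_{O_r}\sK_y)$. Then $\KK\otimes H$ is a direct summand of $\KK\otimes H^i(C)$, so it has countable dimension.

(iii) A finite free resolution of $Q$ represents $Q\ltens_{O_r}\sK_y$ by a Souslin complex over $O_e$. A non zero $a\in O_e$ is injective on $Q$, so $H[a]$ is a quotient of $H^{i-1}((Q/aQ)\ltens_{O_r}\sK_y)$. By induction $H[a]$ is countably generated over $Q$, hence over $O_e$. By Lemma~\ref{le:tors}, $H$ is countably generated.
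\end{proof}

\subsection{Examples}

\begin{example}
Formula \eqref{eq:main} is false without any hypothesis. Let $X$ be a point, $g$ the inclusion of $S=\C\setminus\{0\}$ in $Y=\C$, $\sM=\C$ and $\sL=\sO_S$. Then $\sM\Dconv\sL=g_*\sO_S$. Its stalk at $0$ contains the functions $\mathrm e^{\lambda/y}$, $\lambda\in\C$, which are independent over $\sO_{Y,0}$. By Theorem~\ref{th:B}, the two sides of \eqref{eq:main} are not isomorphic.
\end{example}

\begin{example}\label{ex:par}
In Theorem~\ref{th:C}(d), one cannot replace $\C$ with a point. Let $Y$ be a point, $Z=\C$, $U$ the unit disc and $\sN=(\sD_Z)_U$. Then $\sK\simeq\Gamma_c(Z;\sA)\simeq H^1_c(U;\Omega_Z)[-1]$ has uncountable dimension.

For an open interval $I\subset\R$, let $E^\bullet$ be the complex $\partial_t-1\colon\Dbt(I)\to\Dbt(I)$. As in the proof of Proposition~\ref{pro:pro}, the morphism $\theta^\EE_{\mathrm{pt}}$ is given on $I$, up to a shift, by
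\[
\Gamma_c(Z;\sA)\otimes E^\bullet\to\Gamma_c(Z;\sA)\htens E^\bullet.
\]
This is a quasi-isomorphism, since $\partial_t-1$ is surjective with finite-dimensional kernel. Hence $\theta^\EE_{\mathrm{pt}}$ and \eqref{eq:comp} are isomorphisms.
\end{example}

\begin{thebibliography}{KS16b}

\bibitem[BD08]{BD08} J.~Bonet and P.~Doma\'nski, \emph{The splitting of exact sequences of PLS-spaces and smooth dependence of solutions of linear partial differential equations}, Adv. Math. \textbf{217} (2008).

\bibitem[CS26]{CS26} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem[DK16]{DK16} A.~D'Agnolo and M.~Kashiwara, \emph{Riemann-Hilbert correspondence for holonomic D-modules}, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[DW78]{DW78} M.~De Wilde, \emph{Closed graph theorems and webbed spaces}, Pitman, 1978.

\bibitem[DV00]{DV00} P.~Doma\'nski and D.~Vogt, \emph{Distributional complexes split for positive dimensions}, J. Reine Angew. Math. \textbf{522} (2000).

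\bibitem[Em96]{Em96} I.~Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\varprojlim^1$}, Topology \textbf{35} (1996).

\bibitem[Fr67]{Fr67} J.~Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967).

\bibitem[Gr55]{Gr55} A.~Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem[HS84]{HS84} C.~Houzel and P.~Schapira, \emph{Images directes de modules diff\'erentiels}, C. R. Acad. Sci. Paris \textbf{298} (1984).

\bibitem[It23]{It23} Y.~Ito, \emph{Irregular Riemann-Hilbert correspondence and enhanced subanalytic sheaves}, arXiv:2310.19501.

\bibitem[Ka03]{Ka03} M.~Kashiwara, \emph{D-modules and microlocal calculus}, Transl. Math. Monogr. \textbf{217}, AMS, 2003.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren \textbf{292}, Springer, 1990.

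\bibitem[KS96]{KS96} M.~Kashiwara and P.~Schapira, \emph{Moderate and formal cohomology associated with constructible sheaves}, M\'em. Soc. Math. France \textbf{64} (1996).

\bibitem[KS01]{KS01} M.~Kashiwara and P.~Schapira, \emph{Ind-sheaves}, Ast\'erisque \textbf{271} (2001).

\bibitem[KS16a]{KS16a} M.~Kashiwara and P.~Schapira, \emph{Irregular holonomic kernels and Laplace transform}, Selecta Math. \textbf{22} (2016); arXiv:1402.3642.

\bibitem[KS16b]{KS16b} M.~Kashiwara and P.~Schapira, \emph{Regular and irregular holonomic D-modules}, London Math. Soc. Lecture Note Ser. \textbf{433}, 2016; arXiv:1507.00118.

\bibitem[Ke95]{Ke95} A.~Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. \textbf{156}, Springer, 1995.

\bibitem[Mo13]{Mo13} G.~Morando, \emph{Constructibility of tempered solutions of holonomic D-modules}, arXiv:1311.6621.

\bibitem[Pr08]{Pr08} L.~Prelli, \emph{Sheaves on subanalytic sites}, Rend. Semin. Mat. Univ. Padova \textbf{120} (2008).

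\bibitem[SS94]{SS94} P.~Schapira and J.-P.~Schneiders, \emph{Index theorem for elliptic pairs}, Ast\'erisque \textbf{224} (1994).

\bibitem[We03]{We03} J.~Wengenroth, \emph{Derived functors in functional analysis}, Lecture Notes in Math. \textbf{1810}, Springer, 2003.

\end{thebibliography}
\end{document}
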